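\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ide}{\mathsf{id}}
\DeclareMathOperator{\ima}{\mathsf{Im}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\si}{\sigma}
\newcommand{\osi}{\overline{\sigma}}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Cyclic homology of crossed products: a short proof]{A short proof of the
Carboni--Guccione--Guccione theorem on the cyclic homology of crossed products}
\author{Claude}
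\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E=A\#_f H$ be a Hopf crossed product with invertible cocycle and let $K$ be an $H$-stable
subalgebra of $A$. Carboni, Guccione and Guccione proved that the normalized mixed complex of
$E$ relative to $K$ is homotopy equivalent to a smaller one, built from the Hochschild chains
of $A$ with coefficients in $E$ and the tensor powers of $H/k$. We give a short proof of this
theorem, for the same complex and under the same hypotheses. The differential is characterized
by one equation. A single estimate then shows both that it defines a resolution and that the
perturbation series for the Connes operator stops at its first term.
\end{abstract}

\subjclass[2020]{Primary 16E40; Secondary 16T05}

\maketitle

\section*{Introduction}

In noncommutative geometry the quotient of a space by a group is modelled by a smash product,
and one would like to express the cyclic homology of this algebra in terms of its two factors.
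For groups this was done by Feigin and Tsygan \cite{F-T}, Nistor \cite{N}, and Getzler and Jones
\cite{G-J}. Akbarpour and Khalkhali \cite{A-K} treated smash products with a Hopf algebra $H$,
and Khalkhali and Rangipour \cite{K-R} allowed a scalar cocycle when $H$ is cocommutative.

The general crossed products $E=A\#_f H$ of \cite{B-C-M} and \cite{D-T} were dealt with by
Carboni, Guccione and Guccione. Their main result \cite[Theorem~3.2]{C-G-G} concerns a
convolution invertible cocycle $f$ and an $H$-stable subalgebra $K$ of $A$. It says that the
normalized mixed complex of $E$ relative to $K$ is homotopy equivalent to a certain mixed complex
$(\ov X,\ov d,\ov D)$ with
$$
\ov X_n=\bigoplus_{r+s=n}\bigl(E\ot\ov A^{\ot r}\ot\bigr)\ot_k\ov H^{\ot_k s}.
$$
Their proof has three stages. The first is the resolution of \cite{G-G}, whose differential and
contracting homotopy are sums of recursively defined components, together with formulas for some
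of these components. The second is an identity $B\wh\omega B\wh\phi=0$ between the Connes
operator and the maps comparing this resolution with the bar resolution. It takes up an appendix,
in which the comparison maps are computed modulo a filtration on several families of tensors. The
third is the perturbation lemma. The method was later extended to other crossed products in
\cite{C-G-G-V} and \cite{G-G-V}, and we know of no other proof that covers arbitrary cocycles.

The purpose of this note is to replace the first two stages by one short argument. Put
$W=K\#H$, so that $E=A\ot_K W$. The small resolution is generated by words in which letters from
$W$ precede letters from $A$, and there is an evident operator $\si$ which splits a right
coefficient $aw$ and appends a letter to the word. We define the boundary of a generator $g$ as
\emph{the unique cycle $z$ with $\si z=g$}. One estimate (Theorem~\ref{res}) shows that this
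definition can be continued indefinitely and gives a resolution. The same estimate implies
$B\wh\omega B\wh\phi=0$ in a few lines (Lemmas~\ref{words} and~\ref{vanishing}). We never split
the differential into components, we never evaluate the comparison maps, and the cocycle appears
in no calculation on which the argument depends.

The modules of the resolution, the idea of proving $B\wh\omega B\wh\phi=0$ by following tensors
with at most one factor that is not a letter, and the final change of variables $\theta$ are due
to the authors of \cite{G-G} and \cite{C-G-G}. Building a differential and a contraction together,
by induction from their leading terms, is the method of Anick \cite{An}; see \cite{C-S} for a
bimodule version. What we add is a form of this method that needs neither bases nor a monomial
order, and the estimate that serves both purposes. No result of \cite{G-G} or \cite{C-G-G} is
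used. We quote only the perturbation lemma and the invertibility of $h\mapsto 1\#h$.

\smallskip

Section~1 fixes the notation. In Section~2 we build the resolution and compare it with the bar
resolution. Section~3 gives the mixed complex for an arbitrary cocycle, and Section~4 deduces the
main result, Theorem~\ref{main}. Appendix~A checks that our maps are exactly those defined in
\cite{C-G-G}. The further results of that paper (its formula for $\ov D$ modulo a filtration and
its spectral sequences) therefore concern the complex obtained here; we do not reprove them.

\section{Preliminaries}

Throughout, $k$ is a commutative ring, $H$ is a Hopf $k$-algebra acting weakly on a $k$-algebra
$A$ by $(h,a)\mapsto a^h$, and $E=A\#_f H$ is a crossed product. Thus $E$ is the module
$A\ot_k H$, with an associative multiplication
$$
(a\#h)(b\#l)=ab^{h^{(1)}}f(h^{(2)},l^{(1)})\#h^{(3)}l^{(2)}
$$
whose unit is $1\#1$. We identify $A$ with $A\#1$ and put $\gamma(h)=1\#h$. Then
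$a\#h=a\gamma(h)$ and
\begin{equation}\label{commute}
\gamma(h)a=a^{h^{(1)}}\gamma(h^{(2)}).
\end{equation}
We fix a subalgebra $K$ of $A$ that is stable under the weak action. There are no flatness
hypotheses, and $f$ is not assumed to be invertible before Section~4.

\begin{notations}\leavevmode
\begin{enumerate}
\item We write $\ot$ for $\ot_K$, and $\ov A=A/K$, $\ov E=E/K$, $\ov H=H/k$.
\item For a $K$-bimodule $M$, we put $M\ot{}=M/[M,K]$ and write $[m]$ for the class of $m$.
\item If $U$ is a subset of an $E$-bimodule and $S\sub E$, then $US$ and $SU$ are the $k$-spans
of the corresponding products.
\item We put $W=K\gamma(H)\sub E$. A \emph{letter} is an element of $A\cup W$.
\end{enumerate}
\end{notations}

By \eqref{commute}, $W$ is a $K$-subbimodule of $E$ containing $K$. Sections~2 and~3 use only this
and the following two properties.
\begin{enumerate}
\item[(P1)] The multiplication $A\ot W\to E$ is bijective. (Its inverse is
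$a\#h\mapsto a\ot\gamma(h)$.)
\item[(P2)] $A$ is a direct summand of the left $A$-module $E$. (A projection is
$a\#h\mapsto\epsilon(h)a$.)
\end{enumerate}
By (P1), for every right $A$-module $M$ we have $M\ot E=M\ot A\ot W$ and $M\ot_A E=M\ot W$.

\begin{lemma}\label{split}
Let $M$ be a right $A$-module.
\begin{enumerate}
\item The map $m\ot a\mapsto(ma,m\ot\ov a)$ is an isomorphism of right $K$-modules from $M\ot A$
to $M\oplus(M\ot\ov A)$. The action of $K$ on $M\ot\ov A$ extends to an action of~$A$.
\item The natural maps $M\to M\ot W\to M\ot E$ are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The action $M\ot A\to M$ is a retraction of the map $M\to M\ot A$, whose cokernel is $M\ot\ov A$.
So $M\ot\ov A$ is isomorphic to the kernel of the action, which is an $A$-module. This gives (1).
In (2), the first map is $M\ot_A A\to M\ot_A E$, which is injective by (P2). The second is the
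split injection $M\to M\ot A$ tensored with $W$.
\end{proof}

\subsection{Mixed complexes}
A \emph{mixed complex} $(X,d,D)$ is a non-negatively graded $k$-module with maps $d$ and $D$, of
degrees $-1$ and $1$, such that $d^2=D^2=dD+Dd=0$. Let $t$ be a variable of degree $-2$, and let
$X[[t]]_n=\prod_{j\ge0}X_{n+2j}t^j$. The three identities together say that $d+tD$ is a
differential on $X[[t]]$. The Hochschild, negative, periodic and cyclic homologies of $(X,d,D)$ are
the homologies of
$$
X[[t]]/tX[[t]],\qquad X[[t]],\qquad X((t))=X[[t]][t^{-1}]\qquad\text{and}\qquad X((t))/tX[[t]].
$$
Two mixed complexes are \emph{homotopy equivalent} if their complexes $(X[[t]],d+tD)$ are, by
means of maps and homotopies that are power series in $t$. This is the notion used in
\cite[Theorems~2.4 and~3.2]{C-G-G}, where $t=u^{-1}$. Such an equivalence induces homotopy
equivalences on all four complexes above.

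The normalized mixed complex of $E$ relative to $K$ is $(C,b,B)$, where
$C_n=E\ot\ov E^{\ot n}\ot{}$, the map $b$ is the Hochschild boundary, and
$$
B[x_0\ot\dots\ot x_n]=\sum_{i=0}^n(-1)^{in}[1\ot x_i\ot\dots\ot x_n\ot x_0\ot\dots\ot x_{i-1}].
$$

\subsection{The perturbation lemma}
A \emph{special deformation retract} of a complex $(M,b)$ onto a complex $(Y,\partial)$ consists
of chain maps $i\colon Y\to M$ and $p\colon M\to Y$ and a map $h\colon M\to M$ of degree $1$ such
that
$$
pi=\ide,\qquad ip-\ide=bh+hb,\qquad hi=0,\qquad ph=0,\qquad hh=0.
$$
The following result is classical \cite{Gu}. We state it in the form given in \cite{C}.

\begin{theorem}\label{pert}
Let $\delta\colon M\to M$ be a map of degree $-1$ such that $(b+\delta)^2=0$ and $\ide-\delta h$ is
invertible. Put $\Lambda=(\ide-\delta h)^{-1}\delta$. Then $\partial+p\Lambda i$ is a differential,
and the maps $i+h\Lambda i$, $p+p\Lambda h$ and $h+h\Lambda h$ form a special deformation retract of
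$(M,b+\delta)$ onto $(Y,\partial+p\Lambda i)$.
\end{theorem}

\section{A resolution generated by sorted words}

\subsection{The modules}
For $r,s\ge0$ let
$$
G_{rs}=E\ot_A(E/A)^{\ot_A s}\ot\ov A^{\ot r}\qquad\text{and}\qquad X_{rs}=G_{rs}\ot E.
$$
Let $G_n$ and $X_n$ be the direct sums of these modules over $r+s=n$, and let $G$ and $X$ be the
direct sums over all $r$ and $s$. We have
$$
G_{r+1,s}=G_{rs}\ot\ov A\qquad\text{and}\qquad G_{0,s+1}=G_{0s}\ot_A(E/A)=(G_{0s}\ot W)/G_{0s}.
$$
Each $G_{0s}$ is a right $A$-module, and we denote this action by $g\cdot a$. By
Lemma~\ref{split}(1) and induction, Lemma~\ref{split} applies to every $G_{rs}$. We may therefore
regard $G$ and $G\ot W=GW$ as $(E,K)$-subbimodules of the $E$-bimodule $X$.

For $g\in G_{rs}$ and $a\in A$, let $g|a\in G_{r+1,s}$ be the class of $g\ot a$. For $g\in G_{0s}$
and $w\in W$, let $g|w\in G_{0,s+1}$ be the class of $g\ot w$. Both vanish when the appended letter
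is $1$. An expression
$$
1|w_1|\cdots|w_s|a_1|\cdots|a_r\qquad(w_i\in W,\ a_j\in A)
$$
is a \emph{sorted word} of \emph{length} $r+s$ and \emph{weight} $s$. If $L$ is the $k$-span of the
sorted words, then $G=EL$.

Define an $(E,K)$-bimodule map $\si\colon X_n\to X_{n+1}$ by
\begin{equation}\label{sigma}
\si(g\ot aw)=(-1)^{n+1}\bigl(g|a\ot w+(g\cdot a)|w\bigr)\qquad(g\in G_{rs},\ a\in A,\ w\in W),
\end{equation}
where the second summand is omitted if $r>0$. In particular, for a sorted word $g$ of length $n$ and
a letter $x$,
\begin{equation}\label{append}
\si(g\ot x)=\begin{cases}(-1)^{n+1}g|x&\text{if $g|x$ is a sorted word,}\\ 0&\text{otherwise.}
\end{cases}
\end{equation}
Put
$$
N_n=G_{0n}\oplus\bigoplus_{r+s=n,\ r>0}G_{rs}W,
$$
so that $G_n\sub N_n\sub X_n$.

\begin{lemma}\label{exact}
The map $\si\colon X_n\to X_{n+1}$ has kernel $N_n$ and image $N_{n+1}$.
\end{lemma}

\begin{proof}
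For $r>0$, the restriction of $\si$ to $X_{rs}$ is, up to sign, the quotient map
$G_{rs}\ot A\ot W\to G_{r+1,s}\ot W$, whose kernel is $G_{rs}W$. For $r=0$, Lemma~\ref{split}(1)
gives $X_{0n}\simeq(G_{0n}\ot W)\oplus(G_{1n}\ot W)$. Up to sign, $\si$ is the quotient map onto
$G_{0,n+1}$ on the first summand, with kernel $G_{0n}$, and the identity on the second. All these
images are distinct summands of $N_{n+1}$, and they exhaust it.
\end{proof}

\subsection{The differential}
Let $L_{<s}$ be the $k$-span of the sorted words of weight less than $s$, and let $L^+_{<s}$ be the
span of those among them that end in a letter of $A$. For $s\ge0$ put
$$
Q_s=GA+GW+L_{<s}E\qquad\text{and}\qquad R_s=G+L^+_{<s}W\sub N.
$$
These modules increase with $s$, and $R_0=G$. Directly from \eqref{sigma} and the definitions,
\begin{equation}\label{QR}
\si(Q_s)\sub R_s\qquad\text{and}\qquad R_sx\sub Q_s\quad\text{for every letter $x$.}
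\end{equation}

Put $X_{-1}=Z_{-1}=E$ and $N_{-1}=0$, and let $d\colon X_0=E\ot E\to E$ be the multiplication. Once
$d$ is defined on $X_n$, we write $Z_n$ for its kernel there.

\begin{theorem}\label{res}
The map $d$ extends uniquely to a family of $E$-bimodule maps $d\colon X_n\to X_{n-1}$ such that
$dd=0$ and
$$
\si dg=g\qquad\text{for all $g\in G_n$, $n\ge1$.}
$$
This family has the following properties.
\begin{enumerate}
\item For $n\ge0$, the map $d\colon N_n\to Z_{n-1}$ is bijective. Hence $X_n=N_n\oplus Z_n$, and the
$(E,K)$-bimodule map $\osi$ that vanishes on $N$ and inverts these bijections on $Z$ is a
contracting homotopy.
\item For $n\ge1$, the endomorphism $\nu=\ide-\si d$ of $N_n$ is nilpotent. On $X_{n-1}$ we have
$\osi=\sum_{j\ge0}\nu^j\si$ and $\osi(Q_s)\sub R_s$.
\item If $g|x$ is a sorted word of length $n\ge1$ and weight $s$, then
$$
d(g|x)\in(-1)^n\,g\ot x+R_s.
$$
\end{enumerate}
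\end{theorem}

\begin{proof}
For $n=0$, item (1) holds because $N_0=E\ot1$, and $\osi(e)=e\ot1$ for $e\in E$. Suppose that $d$ has
been constructed on $X_0,\dots,X_n$ and that the three items hold up to $n$.

\smallskip
\emph{Construction of $d$ on $X_{n+1}$.} Since $X_n=N_n\oplus Z_n$, Lemma~\ref{exact} shows that
$\si\colon Z_n\to N_{n+1}$ is an isomorphism of $(E,K)$-bimodules. So on $G_{n+1}$ we must define $d$
as the inverse of this isomorphism. It extends uniquely to an $E$-bimodule map $X_{n+1}\to Z_n$. The
projection of $X_n$ onto $Z_n$ along $N_n$ is $\ide-\osi d$. Hence, by \eqref{append},
\begin{equation}\label{recursion}
d(g|x)=(-1)^{n+1}\bigl(g\ot x-\osi(d(g)x)\bigr)
\end{equation}
for every sorted word $g|x$ of length $n+1$.

\smallskip
\emph{Item} (3). Let $s$ be the weight of $g|x$. We need $\osi(d(g)x)\in R_s$. For $n=0$ this element
is $x\ot1\in G$. For $n>0$ write $g=g'|x'$. By (3) for $g$ and \eqref{QR},
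$$
d(g)x\in\pm\,g'\ot x'x+Q_s.
$$
If $x'$ and $x$ are both in $A$, then $g'\ot x'x\in GA$. Otherwise $g'$ has weight less than $s$. In
both cases $d(g)x\in Q_s$, and (2) applies.

\smallskip
\emph{Items} (1) \emph{and} (2). By construction $\nu(G_{n+1})=0$. Let $g|a$ be a sorted word of
length $n+1$ and weight $s$ with $a\in A$, and let $w\in W$. By item (3), just proved, and by
\eqref{sigma} and \eqref{QR},
$$
\si d(g|a\ot w)\in(-1)^{n+1}\si(g\ot aw)+\si(R_sw)\sub g|a\ot w+R_s.
$$
Thus, in degree $n+1$, we have $\nu(R_0)=0$ and $\nu(R_{s+1})\sub R_s$. The map $\nu$ is left
$E$-linear and $N_{n+1}\sub ER_{n+1}$, so $\nu^{n+2}=0$. Therefore $\si d$ is an automorphism of
$N_{n+1}$. As $\si\colon Z_n\to N_{n+1}$ is bijective, so is $d\colon N_{n+1}\to Z_n$. The map
$(\si d)^{-1}\si=\sum_j\nu^j\si$ vanishes on $N_n$ and inverts $d$ on $Z_n$, so it equals $\osi$. It
sends $Q_s$ into $R_s$ because $\si$ does and $\nu(R_s)\sub R_s$.
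\end{proof}

From now on the weights can be forgotten.

\begin{corollary}\label{three}
The following inclusions hold, the first one in positive degrees:
\begin{enumerate}
\item $d(L)\sub G+LA+LW$,
\item $\osi(GA+GW+LE)\sub G+LW$,
\item $\osi(LA+LW)\sub L$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two follow from items (3) and (2) of Theorem~\ref{res}. The third follows from
\eqref{append}, since $\nu$ vanishes on $L$.
\end{proof}

\subsection{The comparison maps}
Let $P_n=E\ot\ov E^{\ot n}$ and $\B_n=P_n\ot E$, and let $(\B,b')$ be the normalized bar resolution
of $E$ relative to $K$. For $p\in P_n$ and $x\in E$ we write $p|x=p\ot\ov x\in P_{n+1}$, and we also
write $p$ for $p\ot1\in\B_n$. The usual contracting homotopy of $\B$ is
$$
\xi(p\ot x)=(-1)^{n+1}p|x\qquad(p\in P_n).
$$
It has image $P$ and vanishes on $P$.

Define $E$-bimodule maps $\phi\colon X\to\B$ and $\psi\colon\B\to X$ of degree $0$, and
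$\omega\colon\B\to\B$ of degree $1$, as follows. On $X_0=\B_0$ put $\phi=\psi=\ide$ and $\omega=0$.
For $g\in G_n$ and $p\in P_n$ with $n\ge1$ put
\begin{equation}\label{comparison}
\phi g=\xi\phi dg,\qquad\psi p=\osi\psi b'p,\qquad\omega p=\xi(\phi\psi-\ide-\omega b')p.
\end{equation}
By induction, $\xi$ and $\osi$ are applied here to cycles. So $\phi$ and $\psi$ are chain maps and
$\phi\psi-\ide=b'\omega+\omega b'$. Note that $\phi(G)\sub P$, $\psi(P)\sub N$ and $\omega(P)\sub P$.
Since $b'\xi z\equiv z$ modulo $P$ for every $z\in\B$, taking $p=\xi z$ in \eqref{comparison} gives
\begin{equation}\label{xi}
\psi\xi=\osi\psi\qquad\text{and}\qquad\omega\xi=\xi(\phi\psi\xi-\omega).
\end{equation}

\begin{lemma}\label{sdr}
The maps $\phi$, $\psi$ and $\omega$ form a special deformation retract of $(\B,b')$ onto $(X,d)$.
\end{lemma}

\begin{proof}
We prove $\psi\phi=\ide$, $\omega\phi=0$, $\psi\omega=0$ and $\omega\omega=0$ in this order, each by
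induction on the degree. Degree $0$ is clear, and it suffices to evaluate on $g\in G$ and $p\in P$.
Put $y=(\phi\psi-\ide-\omega b')p$, so that $\omega p=\xi y$. By \eqref{xi},
\begin{align*}
\psi\phi g&=\osi\psi\phi dg=\osi dg=g,&
\omega\phi g&=\xi(\phi\psi\phi g-\omega\phi dg)=\xi\phi g=0,\\
\psi\omega p&=\osi\psi y=-\osi\psi\omega b'p=0,&
\omega\omega p&=-\xi\omega y=\xi(\omega p+\omega\omega b'p)=0.\qedhere
\end{align*}
\end{proof}

\section{A mixed complex for an arbitrary cocycle}

Let $T$ be the $k$-span of the elements $1|x_1|\cdots|x_n$ of $P$, with $n\ge0$ and $x_i\in E$. Let
$V$ be the span of those in which every $x_i$ is a letter, and $V'$ the span of those in which at most
one $x_i$ is not a letter. Thus $V\sub V'\sub T$.

\begin{lemma}\label{words}
We have
$$
\phi(L)\sub V,\qquad\psi(V)\sub L,\qquad\psi(V')\sub G+LW\qquad\text{and}\qquad\omega(V')\sub T.
$$
\end{lemma}

\begin{proof}
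We prove the inclusions in this order, each by induction on the degree. Degree $0$ is clear. By
Corollary~\ref{three}(1),
$$
\phi(L)=\xi\phi d(L)\sub\xi(P+VA+VW)\sub V.
$$
For the others we use \eqref{xi} in the form
$$
\psi(p|x)=\pm\osi\bigl(\psi(p)x\bigr),\qquad
\omega(p|x)=\xi\phi\psi(p|x)\pm\xi\bigl(\omega(p)x\bigr).
$$
If $p\in V$ and $x$ is a letter, then $\psi(p|x)\in L$ by Corollary~\ref{three}(3).

Now let $p|x$ be one of the generators of $V'$. Either $p\in V$, or $p\in V'$ and $x$ is a letter. In
both cases $\psi(p)x\in GA+GW+LE$, so $\psi(p|x)\in G+LW$ by Corollary~\ref{three}(2). Finally,
\[
\omega(p|x)\in\xi\phi(G+LW)+\xi(TE)\sub\xi(P+VW)+T\sub T.\qedhere
\]
\end{proof}

We now apply the functor $E\ot_{E^e}-$. If $M$ is an $(E,K)$-bimodule, this functor takes $M\ot E$ to
$M\ot{}$, the class of $m\ot e$ corresponding to $[em]$. So $(\B,b')$ becomes $(C,b)$, and $(X,d)$
becomes a complex $(\wh X,\wh d)$ with
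$$
\wh X_n=\bigoplus_{r+s=n}\wh X_{rs},\qquad\wh X_{rs}=E\ot_A(E/A)^{\ot_A s}\ot\ov A^{\ot r}\ot{}.
$$
By Lemma~\ref{sdr}, the induced maps $\wh\phi$, $\wh\psi$ and $\wh\omega$ form a special deformation
retract of $(C,b)$ onto $(\wh X,\wh d)$.

\begin{lemma}\label{vanishing}
$B\wh\omega B\wh\phi=0$.
\end{lemma}

\begin{proof}
Since $G=EL$, Lemma~\ref{words} gives $\wh\phi(\wh X)\sub[EV]$. The operator $B$ moves the coefficient
from $E$ in among the letters and puts $1$ in front, so $B[EV]\sub[V']$. By Lemma~\ref{words} again,
$\wh\omega[V']\sub[T]$. Finally $B[T]=0$, because each resulting term has $1$ in a factor $\ov E$.
\end{proof}

\begin{theorem}\label{hat}
Let $\wh D=\wh\psi B\wh\phi$. Then $(\wh X,\wh d,\wh D)$ is a mixed complex, homotopy equivalent to
$(C,b,B)$. More precisely, the series
$$
\wh\Phi=\wh\phi+t\,\wh\omega B\wh\phi,\qquad
\wh\Psi=\sum_{j\ge0}t^j\,\wh\psi(B\wh\omega)^j,\qquad
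\wh\Omega=\sum_{j\ge0}t^j\,\wh\omega(B\wh\omega)^j
$$
form a special deformation retract of $(C[[t]],b+tB)$ onto $(\wh X[[t]],\wh d+t\wh D)$.
\end{theorem}

\begin{proof}
Extend $\wh\phi$, $\wh\psi$ and $\wh\omega$ coefficientwise to $(C[[t]],b)$ and $(\wh X[[t]],\wh d)$,
and apply Theorem~\ref{pert} with $\delta=tB$. The geometric series inverts $\ide-tB\wh\omega$, so
$\Lambda=\sum_{j\ge0}t^{j+1}(B\wh\omega)^jB$. By Lemma~\ref{vanishing}, $\Lambda\wh\phi=tB\wh\phi$.
Hence the perturbed differential is $\wh d+t\wh D$, and the perturbed maps are the three series above.
The equality $(\wh d+t\wh D)^2=0$ says that $(\wh X,\wh d,\wh D)$ is a mixed complex.
\end{proof}

\section{The case of an invertible cocycle}

Assume now that $f$ is convolution invertible. Then so is $\gamma$, with
$$
\gamma^{-1}(h)=f^{-1}\bigl(S(h^{(2)}),h^{(3)}\bigr)\gamma\bigl(S(h^{(1)})\bigr).
$$
This is \cite[Proposition~7.2.7]{M}, whose proof is a calculation valid over any commutative ring. Put
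$$
\ov X_{rs}=\bigl(E\ot\ov A^{\ot r}\ot\bigr)\ot_k\ov H^{\ot_k s}\qquad\text{and}\qquad
\ov X_n=\bigoplus_{r+s=n}\ov X_{rs}.
$$

\begin{lemma}\label{theta}
There is an isomorphism $\theta\colon\wh X_{rs}\to\ov X_{rs}$ given, for $e\in E$ and
$\ba\in\ov A^{\ot r}$, by
\begin{multline*}
\theta\bigl[e\ot_A\gamma(h_1)\ot_A\dots\ot_A\gamma(h_s)\ot\ba\bigr]\\
=(-1)^{rs}\bigl[e\gamma(h_1^{(1)})\cdots\gamma(h_s^{(1)})\ot\ba\bigr]
\ot_k h_1^{(2)}\ot_k\dots\ot_k h_s^{(2)}.
\end{multline*}
\end{lemma}

\begin{proof}
The map $E\ot_A E\to E\ot_k H$ that sends $e\ot_A\gamma(h)$ to $e\gamma(h^{(1)})\ot_k h^{(2)}$ is
bijective, with inverse $e\ot_k h\mapsto e\gamma^{-1}(h^{(1)})\ot_A\gamma(h^{(2)})$. By
\eqref{commute} it is a map of $(E,A)$-bimodules, where both actions on $E\ot_k H$ are on the factor
$E$. It takes $E\ot_A A$ onto $E\ot_k1$, so it induces an isomorphism
$E\ot_A(E/A)\simeq E\ot_k\ov H$. Iterating, we obtain an isomorphism of $(E,A)$-bimodules
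$G_{0s}\simeq E\ot_k\ov H^{\ot_k s}$. Now tensor with $\ov A^{\ot r}$, divide by the commutators with
$K$, and multiply by $(-1)^{rs}$.
\end{proof}

Let $\ov d=\theta\wh d\theta^{-1}$ and $\ov D=\theta\wh D\theta^{-1}$.

\begin{theorem}[{\cite[Theorem~3.2]{C-G-G}}]\label{main}
The triple $(\ov X,\ov d,\ov D)$ is a mixed complex, and it is homotopy equivalent to
$(E\ot\ov E^{\ot *}\ot{},b,B)$. In particular it computes the Hochschild, cyclic, negative and periodic
homology of $E$ relative to $K$.
\end{theorem}

\begin{proof}
Transport Theorem~\ref{hat} along the isomorphism $\theta$.
\end{proof}

\appendix
\section{Agreement with the original maps}

In \cite{C-G-G} the maps $\phi$, $\psi$, $\omega$, $\wh D$, $\theta$, $\ov d$ and $\ov D$ are given by
the same formulas as here, but the differential and the contracting homotopy of $X$ are introduced by
other recursions. We check that these produce our $d$ and $\osi$, so that Theorem~\ref{main} is about
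the very same mixed complex. The preceding sections do not depend on this verification.

We first recall the definitions from \cite[Subsection~1.1]{C-G-G}. Let $Y_s=G_{0s}\ot_A E$, with the
differential $\partial$ of the normalized bar resolution of $E$ relative to $A$. Let $\pi\colon X\to Y$
be the canonical projection on each $X_{0s}$, and zero on $X_{rs}$ for $r>0$. Let $\iota$ be the
inclusion of $Y_s=G_{0s}\ot W$ in $X_{0s}$, so that $\pi\iota=\ide$. Let $\si^0$ be the first summand of
\eqref{sigma}, sign included; the second summand factors through $\pi$. Let
$d^0\colon X_{rs}\to X_{r-1,s}$ be $(-1)^s$ times the normalized bar differential of $A$ relative to
$K$, with coefficients in $G_{0s}$ and $E$ (so $d^0=0$ if $r=0$). For $l\ge1$, the $E$-bimodule maps
$d^l\colon X_{rs}\to X_{r+l-1,s-l}$ are defined on $g\in G_{rs}$ by
\begin{equation}\label{old}
d^lg=\begin{cases}\iota\partial\pi g&\text{if $(r,l)=(0,1)$,}\\
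-\sum_{j=0}^{l-1}\si^0d^{l-j}d^jg&\text{otherwise.}\end{cases}
\end{equation}
Put $d^+=\sum_{l\ge1}d^l$. The differential of \cite{C-G-G} is $\wt d=d^0+d^+$. Its contracting homotopy
is built from maps $\si^l=-\sum_{i<l}\si^0d^{l-i}\si^i$. Summing over $l$, it is given on $X_n$, for
$n\ge0$, by
$$
\wt\si=\sum_{j\ge0}(-\si^0d^+)^j\si.
$$

\begin{proposition}
We have $\wt d=d$ and $\wt\si=\osi$.
\end{proposition}

\begin{proof}
Three facts can be read off from the definitions.
\begin{enumerate}
\item[(a)] $d^+(G)\sub GW$ and $\si^0(GW)=0$.
\item[(b)] $\si^0d^0=\ide$ on $\ima\si^0=\bigoplus_{r>0}G_{rs}W$. Indeed, if $g|a$ has degree $n$, then
$d^0(g|a\ot w)\equiv(-1)^ng\ot aw$ modulo $GW$.
\item[(c)] $\pi\wt d=\partial\pi$. Indeed, $\pi d^0=0$, and $d^l$ takes values in the summands with
positive first index unless $(r,l)=(0,1)$.
\end{enumerate}

We show that $\wt d=d$ on $X_n$ by induction on $n\ge1$. For $n=1$ both maps send $1|x$ to
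$x\ot1-1\ot x$. Let $g=g'|x\in G_{rs}$ be a sorted word of length $n\ge2$. Modulo $N$, the only term of
$\wt dg$ is $(-1)^ng'\ot x$, which comes from $d^0$ if $r>0$ and from $d^1$ if $r=0$. So $\si\wt dg=g$,
and it remains to see that $z=d\wt dg=\wt d\wt dg$ vanishes. By (c) we have $\pi z=0$. Hence
$$
\si z=\si^0z=\sum_{l\ge0}\ \sum_{j=0}^l\si^0d^{l-j}d^jg.
$$
The inner sum is trivially zero if $l=0$ or $(r,l)=(0,1)$. In the other cases its last term is $d^lg$ by
(b), and this cancels the remaining terms by \eqref{old}. So $z\in N_{n-2}\cap Z_{n-2}=0$.

Finally, $\nu=-\si^0d^+$ on $N$ in positive degrees. On $G$ both sides vanish, by (a). On $G_{rs}W$ with
$r>0$ we have $\pi d=0$ by (c), and so $\si d=\si^0d=\ide+\si^0d^+$ by (b). Therefore $\wt\si=\osi$ by
Theorem~\ref{res}(2).
\end{proof}

\begin{thebibliography}{C-G-G-V}

\bibitem[A-K]{A-K} R. Akbarpour and M. Khalkhali, \emph{Hopf algebra equivariant cyclic homology and
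cyclic homology of crossed product algebras}, J. Reine Angew. Math. \textbf{559} (2003), 137--152.

\bibitem[An]{An} D. J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc.
\textbf{296} (1986), 641--659.

\bibitem[B-C-M]{B-C-M} R. J. Blattner, M. Cohen and S. Montgomery, \emph{Crossed products and inner
actions of Hopf algebras}, Trans. Amer. Math. Soc. \textbf{298} (1986), 671--711.

\bibitem[C-G-G]{C-G-G} G. Carboni, J. A. Guccione and J. J. Guccione, \emph{Cyclic homology of crossed
products}, arXiv:0805.0582 (2008). Statements are numbered as in this preprint.

\bibitem[C-G-G-V]{C-G-G-V} G. Carboni, J. A. Guccione, J. J. Guccione and C. Valqui, \emph{Cyclic
homology of Brzezi\'nski's crossed products and of braided Hopf crossed products}, arXiv:1107.0951.

\bibitem[C-S]{C-S} S. Chouhy and A. Solotar, \emph{Projective resolutions of associative algebras and
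ambiguities}, J. Algebra \textbf{432} (2015), 22--61.

\bibitem[C]{C} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem[D-T]{D-T} Y. Doi and M. Takeuchi, \emph{Cleft comodule algebras for a bialgebra}, Comm. Algebra
\textbf{14} (1986), 801--817.

\bibitem[F-T]{F-T} B. L. Feigin and B. L. Tsygan, \emph{Additive $K$-theory}, Lecture Notes in Math.
\textbf{1289}, Springer, 1987, 67--209.

\bibitem[G-J]{G-J} E. Getzler and J. D. S. Jones, \emph{The cyclic homology of crossed product
algebras}, J. Reine Angew. Math. \textbf{445} (1993), 161--174.

\bibitem[G-G]{G-G} J. A. Guccione and J. J. Guccione, \emph{Hochschild (co)homology of Hopf crossed
products}, $K$-Theory \textbf{25} (2002), 139--169.

\bibitem[G-G-V]{G-G-V} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{(Co)homology of crossed
products in weak contexts}, arXiv:1811.02927.

\bibitem[Gu]{Gu} V. K. A. M. Gugenheim, \emph{On the chain-complex of a fibration}, Illinois J. Math.
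\textbf{16} (1972), 398--414.

\bibitem[K-R]{K-R} M. Khalkhali and B. Rangipour, \emph{On the cyclic homology of Hopf crossed
products}, arXiv:math/0303068.

\bibitem[M]{M} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference
Series in Mathematics \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[N]{N} V. Nistor, \emph{Group cohomology and the cyclic cohomology of crossed products}, Invent.
Math. \textbf{99} (1990), 411--424.

\end{thebibliography}

\end{document}
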